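\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cat}{{}^{\frown}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\newtheoremstyle{hdefinition}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }%
  {\thmnumber{#2 }\thmname{#1}\thmnote{ \rm(#3)}}
\newtheoremstyle{hclaim}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }%
  {\thmname{#1}\thmnote{ \rm#3}}
\newtheoremstyle{hnotation}{\topsep}{\topsep}{\upshape}{}{\bfseries}{.}{ }%
  {\thmname{#1}\thmnote{ \rm#3}}

\theoremstyle{hdefinition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
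\newtheorem{ques}[thrm]{Question}
\theoremstyle{hclaim}
\newtheorem{claim}{Claim}
\theoremstyle{hnotation}
\newtheorem{notation}{Notation}

\begin{document}

\title{Universally measurable liftings in generic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{lifting} for a measure picks one set from each class of measurable sets, respecting the Boolean operations. A \emph{linear lifting} picks representatives for bounded functions, positively and linearly. In 1931, von Neumann proved that Lebesgue measure has a lifting. Under the Continuum Hypothesis the representatives can be Borel, and Shelah showed in 1983 that consistently they cannot. We show that consistently they cannot even be universally measurable, and that this holds for linear liftings. In fact, after an iteration of Miller and random forcing, every linear lifting for Lebesgue measure on the square has a value which is nonmeasurable on some horizontal or vertical line. This strengthens two consistency results: that of Burke and Shelah on Borel linear liftings, and that of Larson on medial limits. We also show that $cov(\cM)=\fc$ gives a universally measurable lifting, and that after adding at least $\aleph_3$ random reals to a model of the Continuum Hypothesis there is a universally measurable linear lifting but no universally measurable lifting.
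\end{abstract}

\vspace{\baselineskip}

A \emph{lifting} for Lebesgue measure replaces each class of measurable sets by an actual set, in such a way that Boolean identities which held almost everywhere hold everywhere. A \emph{linear lifting} does the same for linear identities and inequalities between bounded functions. Von Neumann \cite{vN} proved that liftings exist, but his construction gives no information about the chosen sets on sets of measure zero. Under {\sf CH} they can all be taken to be Borel \cite{vNS}. Carlson, Frankiewicz and Zbierski \cite{CFZ} showed that this is also consistent with $\fc=\aleph_2$. In the other direction, Shelah \cite{Sh} produced a model with no Borel lifting, Just \cite{Ju} extended the method to projective liftings, and Burke and Shelah \cite{BuSh} extended it to Borel linear liftings.

If the representatives are to be integrated against other measures, then they need only be universally measurable. A linear lifting with this property can be obtained from one of Mokobodzki's medial limits \cite{Me}. Larson \cite{La} showed that there may be no medial limits, which closes off that construction. Larson, Neeman and Shelah \cite{LNS} showed that in random algebra extensions there may be no more universally measurable sets than Borel sets, although ground model medial limits survive there. As far as we know, it has been open whether {\sf ZFC} gives Lebesgue measure a universally measurable lifting, or a universally measurable linear lifting. We show that it gives neither, and that each of the three possible situations is consistent.
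\begin{itemize}
\item After a countable support iteration of Miller and random forcing there is no universally measurable linear lifting. On the square, there is not even a linear lifting whose values are Lebesgue measurable in each variable separately (Theorem \ref{mainthrm}). This is the main result of the paper.
\item After adding at least $\aleph_3$ random reals to a model of {\sf CH} there is a universally measurable linear lifting, but no universally measurable lifting (Corollary \ref{randcor}).
\item If $cov(\cM)=\fc$ then there is a universally measurable lifting (Theorem \ref{covthrm}).
\end{itemize}

The last statement shows that the earlier negative results do not suffice here: the oracle chain condition iterations of \cite{Sh,BuSh} force $cov(\cM)=\fc$. The proof of the main theorem instead compares how closely the finitely additive measure attached to a point of the square clings to the two coordinate lines through that point. One part of it combines two known uses of Miller reals, in collapsing filters \cite{BlSh89,La} and in preserving outer measure \cite{JuSh,BaJu}. Some questions that we have not settled are collected in the last section.

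\begin{notation}
We write $\fc$ for $2^{\aleph_0}$ and $1_B$ for the characteristic function of $B$. For a set $E$ of pairs, $E_x=\{y\mid (x,y)\in E\}$ and $E^y=\{x\mid (x,y)\in E\}$.
\end{notation}

\section{Basic definitions and standard facts}

A set in a Polish space, or a real-valued function on it, is \emph{universally measurable} if it is measurable for the completion of every finite Borel measure on the space. Such sets form a $\sigma$-algebra, and are preserved by Borel preimages. A function $f$ on a product of two probability spaces is \emph{separately measurable} if all of the functions $f(x,\cdot)$ and $f(\cdot,y)$ are measurable for the completed factor measures. For Borel measures on Polish spaces, universally measurable functions are separately measurable.

\begin{df}
Let $\mu$ be a Borel probability measure on a Polish space $P$. A \emph{lifting} for $\mu$ is a Boolean homomorphism $\theta$ from the Borel subsets of $P$ to the power set of $P$ such that
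\begin{itemize}
\item $\theta(B)\bigtriangleup B$ is $\mu$-null for every $B$,
\item $\theta(B)=\emptyset$ whenever $B$ is $\mu$-null.
\end{itemize}
A \emph{linear lifting} for $\mu$ is a linear map $T$ from the bounded Borel real functions on $P$ to the bounded real functions on $P$ such that
\begin{itemize}
\item $T1=1$, and $Tf=f$ almost everywhere for every $f$,
\item $Tf\geq 0$ everywhere whenever $f\geq 0$ almost everywhere.
\end{itemize}
We call $\theta$ or $T$ Borel, universally measurable or separately measurable when all of its values are.
\end{df}

A lifting $\theta$ extends by uniform approximation to a linear lifting $T$ with $T1_B=1_{\theta(B)}$, and $T$ is universally measurable if $\theta$ is.

\begin{remark}\label{means}
Given a linear lifting $T$ and a point $z$, the formula
$$\nu_z(B)=T1_B(z)$$
defines a finitely additive probability measure on the Borel sets which vanishes on the $\mu$-null ones. Suppose that $P$ is a Cantor space. As $P$ has only countably many clopen sets, there is a Borel $\mu$-null set $N$ such that $\nu_z(O)=1$ whenever $z\notin N$ and $O$ is a clopen set containing $z$. We call such an $N$ an \emph{exceptional set} for $T$. The same terminology applies to liftings.
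\end{remark}

The next theorem is Theorem 17.41 of \cite{Ke}. It shows that the existence of universally measurable liftings, or linear liftings, is the same question for all atomless Borel probability measures on Polish spaces. Applied in each coordinate, it does the same for separately measurable linear liftings on products of two such spaces.

\begin{thrm}\label{isom}
Any two atomless Borel probability measures on Polish spaces are isomorphic via a Borel bijection.
\end{thrm}

A \emph{diffuse charge} is a finitely additive function $w\colon\mathcal{P}(\omega)\to[0,1]$ which vanishes on finite sets. A statement holds for \emph{$w$-almost all} $n$ if $w$ vanishes on the set where it fails. A \emph{medial limit} is a universally measurable diffuse charge with $w(\omega)=1$. Medial limits exist under {\sf CH} \cite{Me}. The following application of them is well known.

\begin{thrm}\label{medial}
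If there is a medial limit, then Lebesgue measure has a universally measurable linear lifting.
\end{thrm}

\begin{proof}
For $t\in[0,1)$ let $f_n(t)$ be the average of $f$ over the half-open dyadic interval of length $2^{-n}$ containing $t$. Given a medial limit $w$, let $Tf(t)=\int f_n(t)\,dw(n)$. This is a linear lifting, since $f_n\to f$ almost everywhere. Each $Tf$ is a uniform limit of linear combinations of the universally measurable functions $t\mapsto w(\{n\mid f_n(t)>q\})$, for $q$ rational.
\end{proof}

We write $\cM$ and $\cN$ for the ideals of meager and Lebesgue null sets. The least number of members of an ideal needed to cover the line is denoted by $cov$, and the least size of a set not in the ideal by $non$. The dominating number $\fd$ is the least size of a cofinal subset of ${}^{\omega}\omega$ under the pointwise order. See \cite{BaJu} for these cardinals.

\section{Miller reals and linear liftings}\label{millersec}

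We first isolate a combinatorial principle and derive the main conclusion from it. We then force the principle.

\begin{notation}
In this section $X$ is the space ${}^{\omega}3$, $\lambda$ is the uniform product measure on $X$, and $\lambda^*$ is its outer measure. For $u,x\in X$ we let $\Delta(u,x)$ be the least $n$ with $u(n)\neq x(n)$, or $\infty$ if $u=x$.
\end{notation}

\begin{df}
The principle {\sf (M)} is the following statement. Suppose that $R\subseteq X$, and that $w_r$ is a diffuse charge for each $r\in R$. Then there is a function $e\colon\omega\to\omega$, with $e(n)<n$ for all $n>0$, such that for each $i<3$ the set
$$R_i=\{r\in R\mid r(e(n))=i\text{ for $w_r$-almost all }n\}$$
has the same outer measure as $R$.
\end{df}

\subsection{Liftings on the square}

The last step of the following proof is the familiar argument by which $non(\cN)<cov(\cN)$ rules out Sierpi\'nski decompositions of the plane (compare \cite{Fr}).

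\begin{thrm}\label{square}
Suppose that {\sf (M)} holds and that $non(\cN)<cov(\cN)$. Then $\lambda\times\lambda$ has no separately measurable linear lifting.
\end{thrm}

\begin{proof}
Suppose that $T$ is such a linear lifting. Let $\nu_z$ $(z\in X\times X)$ and an exceptional set $N$ be as in Remark \ref{means}. For $z=(x,y)$, let
\begin{align*}
H_z&=\{(u,v)\mid u\neq x\text{ and }\Delta(u,x)\leq\Delta(v,y)\},\\
H'_z&=\{(u,v)\mid v\neq y\text{ and }\Delta(v,y)\leq\Delta(u,x)\}.
\end{align*}
These two Borel sets cover every point but $z$. Therefore the sets
$$E=\{z\notin N\mid\nu_z(H_z)\geq 1/2\},\qquad E'=\{z\notin N\mid\nu_z(H'_z)\geq 1/2\}$$
cover the complement of $N$. We do not assume that $E$ and $E'$ are measurable.

\begin{claim}
For all $x,y\in X$, the sections $E_x$ and $(E')^y$ are null.
\end{claim}

Proof of the Claim: By symmetry it is enough to consider $R=E_x$, for a fixed $x$. For $y\in R$ and $D\subseteq\omega$, let
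$$w_y(D)=\nu_{(x,y)}(\{(u,v)\in H_{(x,y)}\mid\Delta(u,x)\in D\}).$$
Then $w_y(\omega)\geq 1/2$. For each $n$, the set of $(u,v)$ with $\Delta(u,x)=n$ is clopen and does not contain $(x,y)$. As $(x,y)\notin N$, it follows that $w_y$ is a diffuse charge. Let $e$ and $R_0,R_1,R_2$ be given by {\sf (M)}, and for $i<3$ let
\begin{align*}
A_i&=\{(u,v)\mid u\neq x\text{ and }v(e(\Delta(u,x)))=i\},\\
F_i&=\{y\in X\mid T1_{A_i}(x,y)\geq 1/2\}.
\end{align*}
The sets $A_i$ are Borel and pairwise disjoint, so $F_0\cap F_1\cap F_2=\emptyset$. Each $F_i$ is measurable, by our assumption on $T$.

We check that $R_i\subseteq F_i$. Fix $y\in R_i$, and let $D=\{n>0\mid y(e(n))=i\}$. Then $w_y(D)=w_y(\omega)\geq 1/2$. If $(u,v)\in H_{(x,y)}$ and $n=\Delta(u,x)$ is in $D$, then $e(n)<n\leq\Delta(v,y)$. Hence $v(e(n))=y(e(n))=i$, that is, $(u,v)\in A_i$. So $\nu_{(x,y)}(A_i)\geq w_y(D)\geq 1/2$, as desired.

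Let $B$ be a Borel set containing $R$ with $\lambda(B)=\lambda^*(R)$. For each $i<3$ we have $\lambda(B\cap F_i)\geq\lambda^*(R_i)=\lambda(B)$, so $B\setminus F_i$ is null. These three null sets cover $B$. This proves the Claim.

\medskip

Let $Y\subseteq X$ be a nonnull set of cardinality $non(\cN)$. By Fubini's Theorem we may assume, after removing a null set from $Y$, that $N^y$ is null for each $y\in Y$. Since $|Y|<cov(\cN)$, some $x\in X$ lies outside $N^y\cup(E')^y$ for every $y\in Y$. Then $Y\subseteq E_x$, which contradicts the Claim.
\end{proof}

\subsection{Forcing the principle}

A condition in \emph{Miller forcing} is a nonempty tree of finite strictly increasing sequences of natural numbers, in which each node has an extension with infinitely many immediate successors. The order is inclusion. The generic object is a strictly increasing function $m\colon\omega\to\omega$.

\begin{notation}
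For a condition $p$ and a node $t\in p$, we let $p/t$ be the set of nodes of $p$ comparable with $t$. For a strictly increasing $m$, we let $e_m(n)$ be the largest value of $m$ which is less than $n$, or $0$ if there is no such value.
\end{notation}

\begin{lem}\label{millerlem}
Suppose that
\begin{itemize}
\item $B\subseteq X$ is Borel,
\item $R\subseteq B$ meets every Borel subset of $B$ of positive measure,
\item $\langle\mathcal{I}_r\mid r\in R\rangle$ is a family of subsets of $\mathcal{P}(\omega)$,
\item for each $r\in R$ and each partition of $\omega$ into finite intervals, some union of infinitely many of the intervals belongs to $\mathcal{I}_r$,
\item $i<3$,
\item $m$ is Miller-generic over $V$.
\end{itemize}
In $V[m]$, let $R'$ be the set of $r\in R$ for which there is a $D\in\mathcal{I}_r$ such that $r(e_m(n))=i$ for all but finitely many $n\notin D$. Then $\lambda^*(R')=\lambda(B)$ in $V[m]$.
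\end{lem}

\begin{proof}
We show that $R'$ meets each closed subset of $B$ of positive measure. Fix a condition $p$, a number $\delta>0$ and a name $\dot{K}$ which $p$ forces to be a closed subset of $B$ of measure at least $\delta$. We will find an $r\in R$ and a condition $q\leq p$ forcing that $r\in\dot{K}\cap R'$.

Fix positive numbers $\varepsilon_s$ $(s\in{}^{<\omega}\omega)$ whose sum is less than $\delta/3$. By recursion on the length of $s$, choose a condition $p_s\leq p$, a node $t_s\in p_s$, an integer $l_s\geq|s|$ and a clopen set $K_s\subseteq X$ such that
\begin{itemize}
\item $t_s$ is nonempty, $p_s=p_s/t_s$, and $t_s$ has infinitely many immediate successors in $p_s$,
\item $p_{s\cat n}\leq p_s/(t_s\cat a_{s\cat n})$, where $\langle a_{s\cat n}\mid n<\omega\rangle$ is the increasing enumeration of $\{k\mid t_s\cat k\in p_s\}$,
\item $p_s$ forces that $K_s=\{y\mid\exists y'\in\dot{K}\ (y'\restrict l_s=y\restrict l_s)\}$ and $\lambda(K_s\setminus\dot{K})\leq\varepsilon_s$.
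\end{itemize}
The last requirement can be met since a closed set is the decreasing intersection of these clopen approximations. It implies that
$$\lambda(K_\emptyset\cap B)\geq\delta\qquad\text{and}\qquad\lambda(K_s\setminus K_{s\cat n})\leq\varepsilon_s$$
for all $s$ and $n$. For nonempty $s$, let $b_s$ be the last entry of $t_s$ and let $J_s$ be the interval $[a_s,b_s]$. For each $s$, both $a_{s\cat n}$ and $b_{s\cat n}$ tend to infinity with $n$.

Let $L_{s,k}$ be the set of $y\in K_s$ for which there is no $n\geq k$ with $y\in K_{s\cat n}$ and $y(b_{s\cat n})=i$. For each $n\geq k$,
$$L_{s,k}\cap\{y\mid y(b_{s\cat n})=i\}\subseteq K_s\setminus K_{s\cat n}.$$
As $n\to\infty$ the measure of the left side tends to $\lambda(L_{s,k})/3$, as one sees by approximating $L_{s,k}$ in measure by clopen sets. So $\lambda(L_{s,k})\leq 3\varepsilon_s$. The sets $L_{s,k}$ increase with $k$, so $L=\bigcup_{s,k}L_{s,k}$ has measure less than $\delta$. We may therefore fix
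$$r\in R\cap(K_\emptyset\setminus L).$$

Let $S$ be the set of $s\in{}^{<\omega}\omega$ such that $r\in K_{s'}$ and $r(b_{s'})=i$ for every nonempty initial segment $s'$ of $s$. Since $r\notin L$, each member of $S$ has infinitely many immediate successors in $S$. Fix an enumeration of $S$. Choose a partition of $\omega$ into consecutive finite intervals $I_k$ $(k<\omega)$ such that, for each of the first $k$ members $s$ of $S$, there is an $n$ with $s\cat n\in S$ and $J_{s\cat n}\subseteq I_k$. Let $D\in\mathcal{I}_r$ be a union of infinitely many of these intervals.

Let $S'$ be the set of $s\in S$ such that $J_{s'}\subseteq D$ for every nonempty initial segment $s'$ of $s$. Each member of $S'$ has infinitely many immediate successors in $S'$. Therefore the set $q$ of initial segments of the sequences $t_s$ $(s\in S')$ is a condition below $p$. Moreover, $q/t_s\leq p_s$ for each $s\in S'$.

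Suppose that $q$ is in the generic filter. Then $m=\bigcup_j t_{s_j}$ for an increasing chain $\langle s_j\mid j<\omega\rangle$ in $S'$ with $|s_j|=j$, and each $p_{s_j}$ is in the filter. Since $r\in K_{s_j}$ for all $j$, $r$ belongs to the closed set named by $\dot{K}$. Now let $n>b_{s_1}$ be outside $D$. Then $n$ is in none of the intervals $J_{s_j}$, so $b_{s_j}<n<a_{s_{j+1}}$ for some $j\geq 1$. These two bounds are consecutive values of $m$. Hence $e_m(n)=b_{s_j}$ and $r(e_m(n))=i$. Thus $r\in R'$.
\end{proof}

Assume {\sf CH}, and let $\mathbb{P}$ be the countable support iteration of length $\omega_2$ which uses random forcing at successor stages and Miller forcing at all other stages. Given a generic filter $G\subseteq\mathbb{P}$, let $G_\alpha$ be its restriction to the first $\alpha$ stages.

We use the following known facts. The first two are general properties of such iterations of proper forcings (see \cite{BaJu}, and Section 5 of \cite{BlSh87}). The third holds because random forcing and Miller forcing both preserve $\sqsubseteq^{\mathrm{random}}$, a property which passes to countable support iterations and implies the preservation of outer measure (see \cite{JuSh}, and Sections 6.1, 6.3 and 7.3 of \cite{BaJu}).

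\begin{thrm}\label{iterfacts}
Assume {\sf CH}, and let $G\subseteq\mathbb{P}$ be $V$-generic.
\begin{enumerate}
\item Cardinals are preserved, and {\sf CH} holds in $V[G_\alpha]$ for each $\alpha<\omega_2$. If $\alpha\leq\omega_2$ has uncountable cofinality, then each real of $V[G_\alpha]$ is in $V[G_\beta]$ for some $\beta<\alpha$.
\item For each set of reals $A$ in $V[G]$ there is a club $C\subseteq\omega_2$ such that $A\cap V[G_\alpha]\in V[G_\alpha]$ for every $\alpha\in C$ of cofinality $\omega_1$.
\item For each $\alpha<\omega_2$, every subset of $X$ in $V[G_\alpha]$ has the same outer measure in $V[G]$ as in $V[G_\alpha]$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{mainthrm}
Assume {\sf CH}. Then $\mathbb{P}$ forces that Lebesgue measure on $[0,1]^2$ has no separately measurable linear lifting. In particular, it forces that no atomless Borel probability measure on a Polish space has a universally measurable linear lifting.
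\end{thrm}

\begin{proof}
By Theorems \ref{isom} and \ref{square}, it suffices to show that $V[G]$ satisfies $non(\cN)<cov(\cN)$ and {\sf (M)}. The set $X\cap V$ is nonnull by Theorem \ref{iterfacts}(3), so $non(\cN)=\aleph_1$. Any $\aleph_1$ many Borel null sets are coded in some $V[G_\alpha]$, and a later random real avoids them all. So $cov(\cN)>\aleph_1$.

Working in $V[G]$, fix $R$ and $w_r$ $(r\in R)$ as in {\sf (M)}. Let $B\supseteq R$ be Borel with $\lambda(B)=\lambda^*(R)$, and let $\mathcal{I}_r=\{D\mid w_r(D)=0\}$. Then $R$ meets each Borel subset of $B$ of positive measure.

Given $r\in R$ and a partition of $\omega$ into finite intervals $I_k$, consider the sets $\bigcup_{k\in a}I_k$, where $a$ ranges over an uncountable almost disjoint family of infinite sets. Any two of them have finite intersection, so $w_r$ is positive on only countably many of them. Thus one of them is in $\mathcal{I}_r$.

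Fix functions which choose witnesses for the statements in the last two paragraphs: a point of $R$ for each code for a Borel subset of $B$ of positive measure, and a member of $\mathcal{I}_r$ for each $r$ and each interval partition. By Theorem \ref{iterfacts}(1) and (2), there is an $\alpha<\omega_2$ of cofinality $\omega_1$ such that
\begin{itemize}
\item $B$ is coded in $V[G_\alpha]$,
\item the set of reals of $V[G_\alpha]$ is closed under these functions,
\item the intersections of $R$ and $\{(r,D)\mid r\in R,\ D\in\mathcal{I}_r\}$ with $V[G_\alpha]$ are members of $V[G_\alpha]$.
\end{itemize}
The hypotheses of Lemma \ref{millerlem} then hold in $V[G_\alpha]$ for the restricted objects. Let $m$ be the Miller real added at stage $\alpha$, and let $e=e_m$. For each $i<3$, the lemma gives a set $R'\subseteq R_i$ in $V[G_{\alpha+1}]$ whose outer measure there is $\lambda(B)$. By Theorem \ref{iterfacts}(3), its outer measure in $V[G]$ is the same. Hence $\lambda^*(R_i)=\lambda^*(R)$.
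\end{proof}

\section{The random algebra and liftings}\label{randsec}

We turn to the models of \cite{LNS}. Let $\bB(\kappa)$ be the measure algebra which adds $\kappa$ random reals. The argument of Section \ref{millersec} is not available here, since medial limits are preserved. We use the fact that a lifting attaches an ultrafilter to each point.

\begin{notation}
Let $\bG$ be the compact group ${}^{\omega\times\omega}\mathbb{Z}_3$. We think of $d(n,k)$ as the entry of $d\in\bG$ in row $n$ and column $k$. Let $Z=(\bG^2)^3$. A point $z\in Z$ consists of three pairs $z_i=(z_i^0,z_i^1)$, with the index $i$ read modulo $3$. Products of copies of $\bG$ carry Haar measure unless we say otherwise.
\end{notation}

\begin{df}
For $d\in\bG$, let $\tau(d)$ be the supremum of those $l$ such that $d(n+1,k)=d(n,k)$ whenever $n+1<l$, $k<l$ and $d(n,k)\neq 0$. For a strictly increasing $h\in{}^{\omega}\omega$ and $\epsilon\in{}^{\omega}\{1,2\}$, define $d_{h,\epsilon}\in\bG$ by letting $d_{h,\epsilon}(n,k)$ be $0$ if $n<h(k)$ and $\epsilon(k)$ otherwise.
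\end{df}

We have $1\leq\tau(d)<\infty$ for almost every $d$, while $\tau(d_{h,\epsilon})=\infty$.

Suppose that $\theta$ is a lifting for Haar measure on $Z$, and that $r\in Z$. For $i<3$, $j<2$, $k<\omega$ and almost every $u\in Z$, let
$$\tau_i(u)=\tau\bigl((u-r)_i^1-(u-r)_i^0\bigr),\qquad
\pi^j_{i,k}(u)=(u-r)_i^j\bigl(\tau_{i-1}(u)-1,\,k\bigr).$$
For every $z\in Z$, let $g^j_{i,k}(z)$ be the unique $c\in\mathbb{Z}_3$ such that
$$z\in\theta(\{u\mid\pi^j_{i,k}(u)=c\}).$$
The function $g^j_{i,k}$ is universally measurable if $\theta$ is. It depends on $r$ only through the three coordinates $r^0_{i-1}$, $r^1_{i-1}$ and $r^j_i$.

\begin{lem}\label{guess}
Suppose that
\begin{itemize}
\item $\theta$, $r$ and the functions $g^j_{i,k}$ are as above,
\item $z\in Z$ lies outside an exceptional set for $\theta$,
\item $(z-r)_i^1-(z-r)_i^0=d_{h_i,\epsilon_i}$ for each $i<3$.
\end{itemize}
Then there is an $i<3$ such that $g^1_{i,k}(z)-g^0_{i,k}(z)=\epsilon_i(k)$ for all $k$.
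\end{lem}

\begin{proof}
The sets $W_i=\{u\mid\tau_{i-1}(u)\leq\tau_i(u)<\infty\}$ $(i<3)$ cover almost all of $Z$. Fix $i$ with $z\in\theta(W_i)$. Given $k$, let $n$ be greater than $k$ and $h_i(k)$. Let $O$ be the clopen set of those $u$ whose six coordinates agree with those of $z$ on $n\times n$. Then $z\in\theta(O\cap W_i)$.

Let $u\in O\cap W_i$, and put $l=\tau_{i-1}(u)$ and $d=(u-r)_i^1-(u-r)_i^0$. We have $n\leq l\leq\tau(d)$ and $d(h_i(k),k)=\epsilon_i(k)\neq 0$. So $d(l-1,k)=\epsilon_i(k)$. This says that $\pi^1_{i,k}-\pi^0_{i,k}=\epsilon_i(k)$ on $O\cap W_i$, and the conclusion follows on applying $\theta$.
\end{proof}

We will make the coordinates of $r$ random reals, chosen so that none of the three guesses in Lemma \ref{guess} can be correct. Their indices come from a free set argument in the style of Kuratowski \cite{Ku}. As in \cite{LNS}, universal measurability is applied to the measure that a name for a point induces over an intermediate extension.

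For infinite $\kappa$ we may regard $\bB(\kappa)$ as the measure algebra of ${}^{\kappa}\bG$, with generic function $F\colon\kappa\to\bG$. A name for a Borel subset of $Z$ is equivalent to one for the section at $F\restrict C$ of a ground model Borel subset of ${}^{C}\bG\times Z$, for some countable $C\subseteq\kappa$. A ground model Borel property of $F\restrict C$ is forced by the set of points which have that property. These facts can be found in \S 551 of \cite{F5}.

\begin{thrm}\label{randthrm}
If $\kappa\geq\fd^{++}$, then $\bB(\kappa)$ forces that Lebesgue measure has no universally measurable lifting.
\end{thrm}

\begin{proof}
Suppose not. By homogeneity and Theorem \ref{isom}, there is a name $\dot{\theta}$ which every condition forces to be a universally measurable lifting for Haar measure on $Z$. Fix a countable $C_*\subseteq\kappa$ and a Borel null set $N\subseteq{}^{C_*}\bG\times Z$ whose section at $F\restrict C_*$ is forced to be an exceptional set for $\dot{\theta}$.

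For strictly increasing $h$, let $\rho_h$ be the distribution on $\bG^2$ of $(x,x+d_{h,\epsilon})$, where $x\in\bG$ and $\epsilon\in{}^{\omega}\{1,2\}$ are independent and uniformly distributed. Let $h^{(n)}(k)=n+k$, and let $\rho_0=\sum_n2^{-n-1}\rho_{h^{(n)}}$. Fix a pointwise cofinal family $\mathcal{D}$ of $\fd$ many strictly increasing functions, and let $\cR=\{\rho_0\}\cup\{\rho_h\mid h\in\mathcal{D}\}$.

Consider a sequence $t=\langle i,j,\rho,\xi^0,\xi^1,\xi\rangle$ with $i<3$, $j<2$, $\rho\in\cR$ and $\xi^0,\xi^1,\xi<\kappa$. Let $\dot{g}_{t,k}$ name the function $g^j_{i,k}$ obtained from $\dot{\theta}$ when
$$r_{i-1}=(F(\xi^0),F(\xi^1))\qquad\text{and}\qquad r^j_i=F(\xi).$$
For a $\bG$-valued function $f$ defined at $\xi^0$ and $\xi^1$, let $\sigma_{t,f}$ be the following product measure on $Z$: its factor with index $i-1$ is the translate of $\rho$ by $(f(\xi^0),f(\xi^1))$, and its other two factors are Haar measure. Each $\dot{g}_{t,k}$ is forced to be $\sigma_{t,F}$-measurable. So we may fix
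\begin{itemize}
\item a countable $C_t\subseteq\kappa$ containing $C_*\cup\{\xi^0,\xi^1,\xi\}$,
\item Borel functions $b_{t,k}\colon{}^{C_t}\bG\times Z\to\mathbb{Z}_3$ $(k<\omega)$,
\item a Borel set $M_t\subseteq{}^{C_t}\bG\times Z$,
\end{itemize}
such that it is forced that $\dot{g}_{t,k}(z)=b_{t,k}(F\restrict C_t,z)$ whenever $(F\restrict C_t,z)\notin M_t$, and such that $M_t$ is null for the measure
$$\Lambda_t(A)=\int_{{}^{C_t}\bG}\sigma_{t,f}(A_f)\,df.$$
Choose also continuous functions $c_{t,k}\colon{}^{C_t}\bG\times Z\to\mathbb{Z}_3$ with
$$\Lambda_t(\{b_{t,k}\neq c_{t,k}\})\leq 2^{-k-3}.$$
By compactness there is an $H_t\in{}^{\omega}\omega$ such that $c_{t,k}(f,z)$ depends on $z$ only through the rows below $H_t(k)$.

For nonempty $Y\subseteq\kappa$ and $\cR'\subseteq\cR$, let $cl(Y,\cR')$ be the union of the sets $C_t$ for those $t$ with $\xi^0,\xi^1,\xi\in Y$ and $\rho\in\cR'$. It contains $Y\cup C_*$ and has size at most $|Y|+|\cR'|+\aleph_0$. We choose ordinals $\alpha_i,\beta_i$ $(i<3)$ and measures $\rho_1,\rho_2$, writing
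$$t_i^0=\langle i,0,\rho_{i-1},\alpha_{i-1},\beta_{i-1},\alpha_i\rangle,\qquad
t_i^1=\langle i,1,\rho_{i-1},\alpha_{i-1},\beta_{i-1},\beta_i\rangle.$$
The choices are made in the following order:
\begin{enumerate}
\item $\alpha_0\in\fd^{++}\setminus cl(\fd^+,\cR)$,
\item $\alpha_1\in\fd^{++}\setminus cl(\fd^+\cup\{\alpha_0\},\cR)$,
\item $\alpha_2\in\fd^{+}\setminus cl(\omega_1\cup\{\alpha_0,\alpha_1\},\cR)$,
\item $\beta_0\in\fd^{+}\setminus cl(\omega_1\cup\{\alpha_0,\alpha_1,\alpha_2\},\cR)$,
\item $\beta_1\in\omega_1\setminus cl(\{\alpha_0,\alpha_1,\alpha_2,\beta_0\},\{\rho_0\})$,
\item $h_1\in\mathcal{D}$ above $H_{t_1^0}$ and $H_{t_1^1}$, and $\rho_1=\rho_{h_1}$,
\item $\beta_2\in\omega_1\setminus cl(\{\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1\},\{\rho_0,\rho_1\})$,
\item $h_2\in\mathcal{D}$ above $H_{t_2^0}$ and $H_{t_2^1}$, and $\rho_2=\rho_{h_2}$.
\end{enumerate}
The six ordinals are distinct and lie outside $C_*$. As the following table shows, $C_{t_i^j}$ omits a member of $\{\alpha_i,\beta_i\}$ and a member of $\{\alpha_{i+1},\beta_{i+1}\}$.

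\begin{center}
\begin{tabular}{cccl}
$t$ & ordinals in $t$ & not in $C_t$ & \\ \hline
$t_0^0$ & $\alpha_2,\beta_2,\alpha_0$ & $\beta_0,\alpha_1$ & (by 4 and 2)\\
$t_0^1$ & $\alpha_2,\beta_2,\beta_0$ & $\alpha_0,\alpha_1$ & (by 1 and 2)\\
$t_1^0$ & $\alpha_0,\beta_0,\alpha_1$ & $\beta_1,\beta_2$ & (by 5 and 7)\\
$t_1^1$ & $\alpha_0,\beta_0,\beta_1$ & $\alpha_1,\beta_2$ & (by 2 and 7)\\
$t_2^0$ & $\alpha_1,\beta_1,\alpha_2$ & $\beta_2,\beta_0$ & (by 7 and 4)\\
$t_2^1$ & $\alpha_1,\beta_1,\beta_2$ & $\alpha_2,\beta_0$ & (by 3 and 4)
\end{tabular}
\end{center}

We now work in the ground model probability space ${}^{\kappa}\bG$, whose points we denote by $f$. Fix $\gamma<\kappa$ outside the six sets $C_{t_i^j}$. Choose independent random variables $J\in\omega$, $x_i\in\bG$ and $\epsilon_i\in{}^{\omega}\{1,2\}$ $(i<3)$ which are Borel functions of $f(\gamma)$. Here $J=n$ with probability $2^{-n-1}$, and the others are uniformly distributed. We call $J$, the $x_i$, the $\epsilon_i(k)$ and the $f(\xi)$ for $\xi\neq\gamma$ the \emph{basic variables}. They are independent. Let $h_0=h^{(J)}$, and define a random point $z\in Z$ by
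$$z_i^0=x_i+f(\alpha_i),\qquad z_i^1=x_i+d_{h_i,\epsilon_i}+f(\beta_i).$$
Since the six ordinals are outside $C_*$, the pair $(f\restrict C_*,z)$ is Haar distributed. So it is almost surely outside $N$.

\begin{claim}[1]
For $t=t_i^j$, the distribution of $(f\restrict C_t,z)$ is $\Lambda_t$. If $i=0$, then this remains true after conditioning on any value of $J$.
\end{claim}

Proof of Claim 1: Let $\eta$ and $\eta'$ be the two omitted ordinals listed in the table. Fix all the basic variables except $x_i$, $f(\eta)$, $x_{i+1}$ and $f(\eta')$. This fixes $f\restrict C_t$, $z_{i-1}$ and $J$. The pair $(z_i,z_{i+1})$ is obtained from the four free variables by a continuous automorphism of $\bG^4$ followed by a translation. So it is Haar distributed and independent of $(f\restrict C_t,z_{i-1},J)$. Given $f\restrict C_t$, the distribution of $z_{i-1}$ is the translate of $\rho_{i-1}$ by $(f(\alpha_{i-1}),f(\beta_{i-1}))$. This proves the first statement. For the second, note that $J$ is independent of $(f\restrict C_t,z_2)$. This completes the proof of Claim 1.

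\medskip

In particular, almost surely $(f\restrict C_t,z)\notin M_t$ for each of our six sequences $t$. Let
$$\hat{b}_{i,k}=b_{t_i^1,k}(f\restrict C_{t_i^1},z)-b_{t_i^0,k}(f\restrict C_{t_i^0},z),$$
and define $\hat{c}_{i,k}$ in the same way from the functions $c_{t,k}$. Let $Q_i$ be the event that $\hat{b}_{i,k}\neq\epsilon_i(k)$ for some $k$.

\begin{claim}[2]
The events $Q_1$ and $Q_2$ have probability $1$, and $Q_0$ has positive probability.
\end{claim}

Proof of Claim 2: Let $i$ be $1$ or $2$. By the choice of $h_i$, $\hat{c}_{i,k}$ depends on $z$ only through the rows below $h_i(k)$. In these rows, the columns of $d_{h_i,\epsilon_i}$ from the $k$th onward are zero. Thus $\hat{c}_{i,k}$ is a function of the basic variables other than the $\epsilon_i(k')$ with $k'\geq k$. These variables also decide the events $\hat{c}_{i,k'}=\epsilon_i(k')$ for $k'<k$. Given them, the event $\hat{c}_{i,k}=\epsilon_i(k)$ has probability at most $1/2$. So almost surely $\hat{c}_{i,k}\neq\epsilon_i(k)$ for infinitely many $k$. By Claim 1 and the Borel--Cantelli Lemma, almost surely $\hat{b}_{i,k}=\hat{c}_{i,k}$ for all but finitely many $k$. Hence $Q_i$ has probability $1$.

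For $i=0$, condition on the event $J=n$, where $n$ exceeds $H_{t_0^0}(0)$ and $H_{t_0^1}(0)$. The rows of $d_{h_0,\epsilon_0}$ below $n$ are then zero, so $\hat{c}_{0,0}=\epsilon_0(0)$ with conditional probability at most $1/2$. By Claim 1, $\hat{b}_{0,0}\neq\hat{c}_{0,0}$ with conditional probability at most $1/4$. So $Q_0$ has conditional probability at least $1/4$. This completes the proof of Claim 2.

\medskip

Force below the condition $Q_0\cap Q_1\cap Q_2$, and evaluate all of our random variables at $F$. Let $r_i=(F(\alpha_i),F(\beta_i))$ for $i<3$. Then $r$, $z$ and the realization of $\dot{\theta}$ satisfy the hypotheses of Lemma \ref{guess}. Since the sets $M_t$ are avoided, $g^1_{i,k}(z)-g^0_{i,k}(z)=\hat{b}_{i,k}$ for all $i$ and $k$. For each $i$ this differs from $\epsilon_i(k)$ for some $k$, contradicting the lemma.
\end{proof}

Forcing with $\bB(\kappa)$ preserves the existence of a medial limit (see Section 4 of \cite{LNS}, or \S 553 of \cite{F5}). Theorems \ref{medial} and \ref{randthrm} therefore give the following.

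\begin{cor}\label{randcor}
If {\sf CH} holds and $\kappa\geq\aleph_3$, then in the $\bB(\kappa)$ extension Lebesgue measure has a universally measurable linear lifting but no universally measurable lifting.
\end{cor}

\begin{cor}
If $\fc$ is real-valued measurable, then Lebesgue measure has no universally measurable lifting.
\end{cor}

\begin{proof}
We may assume that the measure algebra of a witnessing measure is homogeneous. By the theorem of Gitik and Shelah \cite{GiSh}, it is then isomorphic to $\bB(\kappa)$ for some $\kappa\geq\fc^+$. Also $\fd<\fc$ (see \S 544 of \cite{F5}), so $\kappa\geq\fd^{++}$. In the $\bB(\kappa)$ extension there is an elementary embedding of $V$ into a transitive class $M$ containing all the reals \cite{So}. A universally measurable lifting in $V$ would give one in $M$. Since $M$ has all the reals, this would be a universally measurable lifting in the extension, contradicting Theorem \ref{randthrm}.
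\end{proof}

\section{Covering by meager sets}

The equation $cov(\cM)=\fc$ is known to give a medial limit (\S 538 of \cite{F5}). We show that it also gives a universally measurable lifting. The following lemma is a form of Miller's theorem that a union of fewer than $cov(\cM)$ closed null sets is null (see \cite{BaSh}).

\begin{lem}\label{compacts}
Let $\mu$ be a finite Borel measure on $[0,1]$, and let $\mathcal{K}$ be a family of fewer than $cov(\cM)$ compact sets. Then there is a countable $\mathcal{K}_0\subseteq\mathcal{K}$ such that $\bigcup\mathcal{K}\setminus\bigcup\mathcal{K}_0$ is $\mu$-null.
\end{lem}

\begin{proof}
Suppose first that the members of $\mathcal{K}$ are $\mu$-null. Let $\mathcal{O}_n$ be the discrete space of those finite unions of relatively open rational intervals which have $\mu$-measure at most $2^{-n}$. For each $K\in\mathcal{K}$, the set of $\langle O_n\mid n<\omega\rangle\in\prod_n\mathcal{O}_n$ such that $K\subseteq O_n$ for infinitely many $n$ is a dense $G_\delta$. Some sequence lies in all of these sets, and then $\bigcup\mathcal{K}$ is contained in the $\mu$-null set $\limsup_nO_n$.

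In general, choose a countable $\mathcal{K}_0\subseteq\mathcal{K}$ whose union has the largest possible measure. For each compact $L$ disjoint from $\bigcup\mathcal{K}_0$, the first case applies to $\{K\cap L\mid K\in\mathcal{K}\}$. Countably many such sets $L$ cover $\mu$-almost all of the complement of $\bigcup\mathcal{K}_0$.
\end{proof}

\begin{thrm}\label{covthrm}
If $cov(\cM)=\fc$, then Lebesgue measure has a universally measurable lifting.
\end{thrm}

\begin{proof}
Let $\lambda$ now denote Lebesgue measure on $[0,1]$, and write $B^c$ for $[0,1]\setminus B$. A \emph{constraint} is a pair $(K,B)$ with $K$ compact, $B$ Borel and $\lambda(K\setminus B)=0$. A set of constraints is \emph{consistent} if $\lambda(\bigcap_{l\leq n}B_l)>0$ whenever $(K_l,B_l)$ $(l\leq n)$ belong to it and $\bigcap_{l\leq n}K_l\neq\emptyset$.

List in order type $\fc$ the pairs $(B,\mu)$ such that $B$ is Borel and $\mu$ is either $\lambda$ or a finite Borel measure singular to $\lambda$. We build an increasing chain of consistent sets, starting from $\{([0,1],[0,1])\}$, taking unions at limits and adding countably many constraints for each pair.

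Suppose that we have reached $(B,\mu)$ and the consistent set $\Gamma$. For Borel $A$, let $U(A)$ be the union of the sets $\bigcap_{l\leq n}K_l$, over all finite sequences $(K_l,B_l)$ $(l\leq n)$ from $\Gamma$ for which $(\bigcap_{l\leq n}B_l)\setminus A$ is $\lambda$-null. Since $|\Gamma|<\fc$, Lemma \ref{compacts} shows that $U(A)$ is universally measurable and that $U(A)\setminus A$ is $\lambda$-null. By consistency, $U(B)\cap U(B^c)=\emptyset$.

There are disjoint $\sigma$-compact sets $P$ and $Q$ such that
\begin{itemize}
\item $P\cup Q$ is $\mu$-conull,
\item $P\cap U(B^c)=Q\cap U(B)=\emptyset$,
\item $\lambda(P\setminus B)=\lambda(Q\cap B)=0$.
\end{itemize}
If $\mu=\lambda$, take $P\subseteq B\setminus U(B^c)$ and $Q\subseteq B^c\setminus U(B)$. Otherwise let $N$ be a $\lambda$-null Borel set carrying $\mu$, and take $P\subseteq N\cap U(B)$ and $Q\subseteq N\setminus U(B)$.

Add to $\Gamma$ the constraints $(K,B)$ for countably many compact sets $K$ with union $P$, and the constraints $(K,B^c)$ for countably many compact sets $K$ with union $Q$. The result is consistent. No point lies in both $P$ and $Q$, and an inconsistency at a point of $P$ or $Q$ would put that point in $U(B^c)$ or $U(B)$ respectively.

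At the end, choose for each $x\in[0,1]$ an ultrafilter $\mathcal{U}_x$ in the Borel algebra which contains the $\lambda$-conull Borel sets, and contains $B$ whenever $x\in K$ for one of our constraints $(K,B)$. Let $\theta(B)=\{x\mid B\in\mathcal{U}_x\}$. This is a Boolean homomorphism which sends $\lambda$-null sets to $\emptyset$. The sets chosen for $(B,\mu)$ satisfy $P\subseteq\theta(B)\subseteq Q^c$. The case $\mu=\lambda$ shows that $\theta$ is a lifting. The other cases show that each $\theta(B)$ is measurable for every singular measure. By the Lebesgue decomposition, each $\theta(B)$ is universally measurable.
\end{proof}

\section{Liftings and medial limits}

By Theorem \ref{medial}, the model of Theorem \ref{mainthrm} has no medial limits. This follows from {\sf (M)} alone. If $R=X$ and every $w_r$ is the same medial limit, then the three sets $R_i$ are measurable and pairwise disjoint, so they cannot all have outer measure $1$.

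The proof of Theorem \ref{mainthrm} shows that {\sf (M)} also holds in the iterated Miller model. There, however, $cov(\cN)=\aleph_1$, and the last step in the proof of Theorem \ref{square} fails.

\begin{ques}
Does Lebesgue measure have a universally measurable linear lifting in the Miller model? More generally, can there be a universally measurable linear lifting but no medial limit?
\end{ques}

Theorem \ref{randthrm} allows the continuum to be arbitrarily large, while the model of Theorem \ref{mainthrm} satisfies $\fc=\aleph_2$.

\begin{ques}
Is it consistent with $\fc>\aleph_2$ that Lebesgue measure has no universally measurable linear lifting?
\end{ques}

Finally, the proof of Theorem \ref{square} uses the positivity of $T$, in order to ignore the part of $\nu_z$ outside $H_z$. We have not been able to remove this assumption.

\begin{ques}
Is it consistent that the quotient map from the Banach space of bounded universally measurable functions on $[0,1]$ onto $L^\infty[0,1]$ has no bounded linear right inverse?
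\end{ques}

\begin{thebibliography}{99}

\bibitem{BaJu} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BaSh} T. Bartoszy\'nski, S. Shelah, \emph{Closed measure zero sets}, Ann. Pure Appl. Logic 58 (1992), 93--110.

\bibitem{BlSh87} A. Blass, S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic 33 (1987), 213--243.

\bibitem{BlSh89} A. Blass, S. Shelah, \emph{Near coherence of filters III: a simplified consistency proof}, Notre Dame J. Formal Logic 30 (1989), 530--538.

\bibitem{BuSh} M.R. Burke, S. Shelah, \emph{Linear liftings for non-complete probability spaces}, Israel J. Math. 79 (1992), 289--296.

\bibitem{CFZ} T. Carlson, R. Frankiewicz, P. Zbierski, \emph{Borel liftings of the measure algebra and the failure of the continuum hypothesis}, Proc. Amer. Math. Soc. 120 (1994), 1247--1250.

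\bibitem{Fr} C. Freiling, \emph{Axioms of symmetry: throwing darts at the real number line}, J. Symbolic Logic 51 (1986), 190--200.

\bibitem{F5} D.H. Fremlin, \emph{Measure Theory, Volume 5: Set-theoretic Measure Theory}, Torres Fremlin, 2008; revised 2015.

\bibitem{GiSh} M. Gitik, S. Shelah, \emph{Forcings with ideals and simple forcing notions}, Israel J. Math. 68 (1989), 129--160.

\bibitem{JuSh} H. Judah, S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic 55 (1990), 909--927.

\bibitem{Ju} W. Just, \emph{A modification of Shelah's oracle-c.c. with applications}, Trans. Amer. Math. Soc. 329 (1992), 325--356.

\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ku} K. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

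\bibitem{La} P.B. Larson, \emph{The filter dichotomy and medial limits}, J. Math. Log. 9 (2009), 159--165.

\bibitem{LNS} P. Larson, I. Neeman, S. Shelah, \emph{Universally measurable sets in generic extensions}, Fund. Math. 208 (2010), 173--192; arXiv:1003.2479.

\bibitem{Me} P.-A. Meyer, \emph{Limites m\'ediales, d'apr\`es Mokobodzki}, S\'eminaire de Probabilit\'es VII, Lecture Notes in Math. 321, Springer, 1973, 198--204.

\bibitem{vN} J. von Neumann, \emph{Algebraische Repr\"asentanten der Funktionen ``bis auf eine Menge vom Ma{\ss}e Null''}, J. Reine Angew. Math. 165 (1931), 109--115.

\bibitem{vNS} J. von Neumann, M.H. Stone, \emph{The determination of representative elements in the residual classes of a Boolean algebra}, Fund. Math. 25 (1935), 353--378.

\bibitem{Sh} S. Shelah, \emph{Lifting problem of the measure algebra}, Israel J. Math. 45 (1983), 90--96.

\bibitem{So} R.M. Solovay, \emph{Real-valued measurable cardinals}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 397--428.

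\end{thebibliography}

\end{document}
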